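\documentclass[12pt]{article}
\usepackage[small]{titlesec}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[mathscr]{euscript}
\usepackage[letterpaper,hmargin=2.7cm,vmargin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
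\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Sinf}{\mathscr{S}_\infty(\mathcal{H})}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Sp}{spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\col}{col}

\title{Entire operators with infinite deficiency indices\\
and elliptic boundary value problems without spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every regular, densely defined, closed symmetric operator $A$ with infinite deficiency indices is entire in the generalized sense of M.~G.~Krein. Thus, for these operators, the hierarchy of $n$-entire classes stops at $n=1$. If $A^{-1}$ is not compact, then $A$ is entire in Krein's original sense. If $A^{-1}$ is compact, then every closed subset of the plane, the empty set included, is the spectrum of a closed operator $L$ with $A\subset L\subset A^*$. In particular, on every bounded open subset of $\R^d$, $d\ge2$, the Laplacian admits a boundary condition for which the resolvent is compact and the spectrum is empty. This answers affirmatively the question of whether the Laplace equation has a Volterra boundary value problem.
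\end{abstract}

\noindent{\small Mathematics Subject Classification: 47B25, 47A10, 47A55, 35P05.\\
Keywords: symmetric operators, entire operators, Volterra operators, Laplace operator.}

\section{Introduction}

Denote by $\Sinf$ the class of densely defined, closed symmetric operators on a separable Hilbert space $\cH$ that are regular and have infinite deficiency indices (the terminology is recalled in section~\ref{sec:prelim}). Its best known member is the minimal Laplacian on a bounded domain of $\R^d$, $d\ge2$. For such an operator $A$, choosing a boundary condition amounts to choosing a \emph{proper extension}, that is, a closed operator $L$ with $A\subset L\subset A^*$ \cite{vishik}. This paper addresses two related questions: which members of $\Sinf$ are entire, and which sets occur as spectra of their proper extensions.

Given $n\in\Z^+=\{0,1,\dots\}$, we call a regular, closed symmetric operator $A$ \emph{$n$-entire} if there are a Hilbert space $\cG$ and bounded operators $\mu_0,\dots,\mu_n:\cG\to\cH$ such that, for every $z\in\C$, the operator $\mu(z):=\mu_0+z\mu_1+\dots+z^n\mu_n$ is injective and
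\begin{equation}\label{eq:def}
\cH=\ran(A-zI)\dotplus\ran\mu(z).
\end{equation}
For $n=0$ these are Krein's entire operators, and $\ran\mu_0$ is an entire gauge \cite{gorbachuk,krein}. For $n=1$ one obtains the operators entire in the generalized sense (cf.\ \cite{smuljan}), whose gauge consists of the functionals $\xi\mapsto\inner{\xi}{\mu_0g}+\inner{A^*\xi}{\mu_1g}$ on $\dom(A^*)$. The definition for arbitrary $n$ was given by Silva and Toloza \cite{st-n} in the case of deficiency indices $(1,1)$, where $\cG=\C$.

That case is well understood. Building on work of Woracek \cite{woracek}, Silva and Toloza \cite{st-entire,st-n} characterized the $n$-entire operators through the spectra of two selfadjoint extensions. The conditions are restrictive, and some regular operators are not $n$-entire for any $n$. Baranov and Yakubovich \cite{baranov} found restrictions of the same kind on the spectra that a rank one perturbation can remove. For infinite deficiency indices, Krein's representation theory and its relation to vector-valued de Branges spaces \cite{gorbachuk,krein,mahapatra} are developed under the hypothesis that an entire gauge exists. The usual source of a gauge is a well-posed Cauchy problem, which elliptic equations do not have.

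We show that these restrictions disappear when the deficiency indices are infinite. Namely, for $A\in\Sinf$ the following holds.
\begin{enumerate}[(a)]
\item $A$ is always $1$-entire (theorem~\ref{thm:one-entire}).
\item If $A^{-1}$ is not compact, then $A$ is $0$-entire (theorem~\ref{thm:zero-entire}).
\item If $A^{-1}$ is compact, then every closed set $\Sigma\subset\C$ is the spectrum of a proper extension of $A$. The extension can be chosen with compact resolvent when $\Sigma$ has no finite accumulation points, in particular when $\Sigma$ is empty (theorems~\ref{thm:empty} and~\ref{thm:any}).
\end{enumerate}
The hypotheses in (b) and (c) cannot be dropped; see examples~\ref{ex:laplace} and~\ref{ex:sum}.

Assertion (c) applies to the Laplacian on any bounded open set in dimension $d\ge2$ (corollary~\ref{cor:laplace}). It settles a question prompted by Hadamard's example and stated explicitly by Biyarov \cite{biyarov11,biyarov14}: does the maximal Laplacian have a restriction, or the minimal one an extension, whose inverse is a Volterra operator? The earlier results known to us point to a negative answer. Wide classes of restrictions and extensions are excluded in \cite{biyarov11,biyarov14}; see also \cite{medvedev}. For $d=2$ it is even asserted in \cite[theorem 2.1]{biyarov16} and \cite[theorem 4.1]{biyarov24} that none exists. Corollary~\ref{cor:laplace} contradicts that assertion. For this reason we have kept the construction of an extension with empty spectrum elementary and separate from the rest. It consists of proposition~\ref{prop:dictionary}(iii), lemma~\ref{lem:removal}, and theorems~\ref{thm:feedback} and~\ref{thm:empty}.

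Our approach is to view \eqref{eq:def} as a problem of spectrum assignment. For exactly controllable pairs of Hilbert space operators this problem was solved by Takahashi \cite{takahashi}; further cases are treated by Gurvits, Rodman and Spitkovsky \cite{grs}. In our setting controllability always fails at the origin, which is the point where the whole spectrum has to be placed. We adapt several classical devices: Wielandt's deflation \cite{wilkinson}, the Hautus test and the separation principle of control theory \cite{sontag}, Heymann's lemma \cite{heymann}, and the linearization of analytic operator functions \cite{gkl}. The basic observation is that, given infinitely many free directions, an eigenvalue $\lambda$ can be removed by a perturbation of norm $O(\abs\lambda)$, however weakly it is coupled to those directions.

Section~\ref{sec:prelim} contains the background and the lemma on the removal of eigenvalues. In section~\ref{sec:spectra} we prove (c) and apply it to elliptic operators. Assertions (a) and (b), together with the examples, occupy section~\ref{sec:entire}. Section~\ref{sec:final} mentions some questions that remain open.

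\section{Symmetric operators and quasinilpotent operators}
\label{sec:prelim}

Hilbert spaces are complex and separable, subspaces are closed, and inner products are antilinear in the first argument. Apart from the symmetric operator under study, its adjoint, and their extensions and restrictions, all operators are bounded. Block rows and block columns are written $[X,Y]$ and $\col(X,Y)$. The spectral radius of $V$ is $r(V)$, and $V$ is \emph{quasinilpotent} if $r(V)=0$. A \emph{Volterra} operator is a compact quasinilpotent one.

\subsection{On regular symmetric operators}
\label{subsec:regular}

A closed symmetric operator $A$ is \emph{regular} if $A-zI$ is bounded below for each $z\in\C$. The dimension of $\ran(A-zI)^\perp=\ker(A^*-\cc zI)$ is then independent of $z$ and equals both deficiency indices. For $A\in\Sinf$ we set
\[
\cH_0:=\ran(A),\qquad \cN:=\cH_0^\perp,\qquad T:=A^{-1}:\cH_0\to\cH .
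\]
Both $\cH_0$ and $\cN$ have infinite dimension. The operator $I-zT=(A-zI)T$ maps $\cH_0$ bijectively onto the subspace $\ran(A-zI)$, so it is bounded below. With respect to $\cH=\cH_0\oplus\cN$ we write
\begin{equation}\label{eq:KC}
T=\col(K,C),\qquad K=K^*:\cH_0\to\cH_0,\qquad C:\cH_0\to\cN .
\end{equation}
The next proposition translates our questions into questions about bounded operators. Its last part belongs to Vishik's description of boundary value problems \cite{vishik}.

\begin{proposition}\label{prop:dictionary}
Let $A\in\Sinf$.
\begin{enumerate}[(i)]
\item If $T$ extends to a quasinilpotent operator on $\cH$, then $A$ is $1$-entire.
\item $A$ is $0$-entire if and only if $K+XC$ is quasinilpotent for some $X:\cN\to\cH_0$.
\item Let $w\in\C$ and let $V$ be an operator on $\cH$ such that $V\supset(A-wI)^{-1}$ and $V^*\supset(A-\cc wI)^{-1}$. Then $V=(L-wI)^{-1}$ for a proper extension $L$ of $A$, and
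\[
\Sp(L)=\{w+\lambda^{-1}:\lambda\in\Sp(V),\ \lambda\ne0\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $V$ be such an extension. The invertible operator $I-zV$ carries the decomposition $\cH_0\oplus\cN$ to \eqref{eq:def}, with $\mu(z)=(I-zV)|_\cN$.

(ii) If \eqref{eq:def} holds, the row $[I-zT,\mu(z)]$ is a bounded bijection, so $\ran\mu(z)$ is closed. The subspaces complementary to $\cH_0$ are the kernels of the projections $[I,X]:\cH_0\oplus\cN\to\cH_0$. Such a kernel is complementary to $(I-zT)\cH_0$ exactly when $[I,X](I-zT)=I-z(K+XC)$ is invertible.

(iii) For $\varphi\in\dom(A)$ and $f\in\cH$ one has $\inner{(A-\cc wI)\varphi}{Vf}=\inner\varphi f$. Hence $(A^*-wI)Vf=f$. It follows that $V$ is injective and that $L:=wI+V^{-1}$ is a closed restriction of $A^*$. It extends $A$ because $V$ extends $(A-wI)^{-1}$. The formula for the spectrum follows from $(L-zI)V=I-(z-w)V$.
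\end{proof}

\subsection{On some known results about bounded operators}

An operator $V$ is a \emph{Riesz operator} if $V-\lambda I$ is Fredholm for all $\lambda\ne0$. This class contains the compact operators and is stable under compact perturbations. The nonzero spectrum of a Riesz operator consists of isolated eigenvalues of finite algebraic multiplicity.

We shall use that the spectral radius is upper semicontinuous and satisfies $r(V_1V_2)=r(V_2V_1)$. Moreover,
\begin{equation}\label{eq:limit}
\text{if $V$ is a Riesz operator, $\norm{V_k-V}\to0$ and $r(V_k)\to0$, then $r(V)=0$.}
\end{equation}
Indeed, suppose that $\lambda\ne0$ is an eigenvalue of $V$, and integrate the resolvents over a small circle around $\lambda$. The integrals for $V_k$ vanish when $k$ is large, yet they converge to the integral for $V$, which is not zero.

The next three theorems are needed only in section~\ref{sec:entire}.

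\begin{theorem}[Allan \cite{allan}; see also \cite{leiterer}]\label{thm:allan}
An entire operator-valued function that is left invertible at every point has an entire left inverse.
\end{theorem}

\begin{theorem}[Voiculescu \cite{voiculescu}]\label{thm:voiculescu}
Let $\cA$ be a separable $C^*$-algebra of operators on $\cH$ containing $I$. Let $\rho$ be a unital representation of $\cA$ on $\cH'$ that vanishes on the compact operators in $\cA$. Then there is a unitary $\Upsilon:\cH\to\cH\oplus\cH'$ such that $\Upsilon a\Upsilon^*-(a\oplus\rho(a))$ is compact for every $a\in\cA$.
\end{theorem}

\begin{theorem}[Graves \cite{graves}]\label{thm:graves}
Let $f$ be a $C^1$ map between Banach spaces, defined near $x_0$, whose derivative at $x_0$ is surjective. Then the image of every neighborhood of $x_0$ is a neighborhood of $f(x_0)$.
\end{theorem}

\subsection{On the removal of eigenvalues}

In the following lemma we attach to an eigenvector a long chain of vectors along which the amplitude doubles at each step. The eigenvector of the new operator is concentrated at the far end of the chain, and there it can be deflated at low cost.

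\begin{lemma}\label{lem:removal}
Let $V$ be a Riesz operator on $\cH$, and let $C:\cH\to\cY$ satisfy
\begin{equation}\label{eq:obs}
\ker(V-\lambda I)\cap\ker C=\{0\}\quad\text{for all }\lambda\ne0 .
\end{equation}
Suppose that $\ker V\cap\ran C^*$ contains a subspace $\cR$ of infinite dimension. Then, for every $\eta>0$, there are compact operators $Z:\cH\to\cH$ and $X:\cY\to\cH$ such that $Z$ maps $\cR$ into $\cR$ and vanishes on $\cR^\perp$,
\[
\norm Z\le4r(V),\qquad\norm X<\eta,
\]
and $V+Z+XC$ is quasinilpotent. This last operator coincides with $V$ on $\ker C$.
\end{lemma}

\begin{proof}
The last statement holds because $\cR\perp\ker C$. By the closed graph theorem there is $c>0$ such that each unit vector of $\cR$ has the form $C^*y$ with $\norm y\le c$.

We may assume $r(V)>0$. Let $\varphi$ be an eigenvector of $V$ whose eigenvalue $\lambda$ has modulus $r(V)$. By \eqref{eq:obs} there is $\psi=C^*y_0$ with $\inner\psi\varphi=1$. Given $\alpha>0$ and $m\in\N$, take orthonormal vectors $e_1,\dots,e_m\in\cR$ orthogonal to $\varphi$ and $\psi$, and write $e_m=C^*y_1$ with $\norm{y_1}\le c$. Define
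\begin{align*}
Z_1&:=2\lambda\sum_{j=1}^{m-1}\inner{e_j}{\cdot}e_{j+1}
      -\lambda\inner{e_m}{\cdot}\sum_{j=1}^m2^{j-m}e_j,\\
X_1&:=\alpha\inner{y_0}{\cdot}e_1-2^{1-m}\frac{\lambda^2}{\alpha}\inner{y_1}{\cdot}\varphi ,
\end{align*}
and $V_1:=V+Z_1+X_1C$. Clearly $\norm{Z_1}\le4\abs\lambda$. Choosing first $\alpha$ small and then $m$ large, we obtain $\norm{X_1}<\eta/2$.

The vectors
\[
\varphi_k:=\frac\lambda\alpha\varphi+\sum_{j=1}^k2^{j-1}e_j,\qquad k=0,\dots,m,
\]
form a basis of $\cW:=\Span\{\varphi,e_1,\dots,e_m\}$. From the definitions,
\[
V_1\varphi=\lambda\varphi+\alpha e_1,\qquad
V_1e_j=2\lambda e_{j+1}\quad(j<m),\qquad
V_1e_m=-2^{1-m}\lambda\varphi_m .
\]
Therefore $V_1\varphi_k=\lambda\varphi_{k+1}$ for $k<m$, and
\[
V_1\varphi_m=V_1\varphi_{m-1}+2^{m-1}V_1e_m=0 .
\]
Thus $\cW$ is invariant under $V_1$, and $V_1|_\cW$ is nilpotent. The space $\cW$ is also invariant under $V$, and the only nonzero eigenvalue of $V|_\cW$ is the simple eigenvalue $\lambda$. Since $\ran(V_1-V)\subset\cW$, the operators $V$ and $V_1$ induce the same operator on $\cH/\cW$. Consequently the nonzero eigenvalues of $V_1$, listed with algebraic multiplicity, are those of $V$ with one copy of $\lambda$ deleted.

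The Riesz operator $V_1$ coincides with $V$ on $\ker C$, so it satisfies \eqref{eq:obs}. It vanishes on the infinite-dimensional subspace $\cR\cap\{\psi,e_1,\dots,e_m\}^\perp$. We can therefore repeat the construction with this subspace in place of $\cR$. In this way we delete, one at a time and in order of nonincreasing modulus, all the nonzero eigenvalues $\lambda_1,\lambda_2,\dots$ of $V$. We obtain operators
\[
V_k=V_{k-1}+Z_k+X_kC,\qquad\norm{Z_k}\le4\abs{\lambda_k},\qquad\norm{X_k}<2^{-k}\eta,
\]
where the $Z_k$ act in mutually orthogonal finite-dimensional subspaces of $\cR$. Put $Z:=\sum Z_k$ and $X:=\sum X_k$. If the list of eigenvalues is finite, we are done. Otherwise $\lambda_k\to0$, so both series converge in norm to compact operators with the stated bounds. As $r(V_k)=\abs{\lambda_{k+1}}\to0$, the conclusion follows from \eqref{eq:limit}.
\end{proof}

\section{Characterization of the spectra of proper extensions}
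\label{sec:spectra}

By proposition~\ref{prop:dictionary}(iii), the resolvent of a proper extension is constrained on both sides, whereas lemma~\ref{lem:removal} respects a constraint on one side only. We begin by passing from one side to two.

\begin{theorem}\label{thm:feedback}
Let $V$ be a compact operator on $\cH$. Let $B:\cU\to\cH$ and $C:\cH\to\cY$ be such that $CB$ is not compact. There exists a compact $Y:\cY\to\cU$ for which $V+BYC$ is a Volterra operator if and only if, for all $\lambda\neq0$,
\begin{equation}\label{eq:hautus}
\ker(V-\lambda I)\cap\ker C=\{0\}
\quad\text{and}\quad
\ker(V^*-\lambda I)\cap\ker B^*=\{0\}.
\end{equation}
\end{theorem}

\begin{proof}
The operator $V+BYC$ coincides with $V$ on $\ker C$, and its adjoint coincides with $V^*$ on $\ker B^*$. Hence \eqref{eq:hautus} is unaffected when $V$ is replaced by $V+BYC$. In particular, \eqref{eq:hautus} is necessary.

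For the converse, it suffices to find a constant $c$, depending only on $B$ and $C$, such that for every compact $V$ obeying \eqref{eq:hautus} there is a compact $Y$ with
\begin{equation}\label{eq:halving}
\norm Y\le c\,r(V),\qquad r(V+BYC)\le\tfrac12r(V).
\end{equation}
Indeed, iterating \eqref{eq:halving} gives corrections whose norms decrease geometrically, and their sum has the required property by \eqref{eq:limit}. Assume then that $r:=r(V)>0$. We first construct a Volterra operator in a larger space, and afterwards move the additional space inside $\cH$.

\emph{Step 1.} Put $\wt\cH:=\cH\oplus\ell^2$, $\wt V:=V\oplus0$, $\wt B:=B\oplus I$ and $\wt C:=C\oplus I$. Apply lemma~\ref{lem:removal}, with $\cR=\{0\}\oplus\ell^2$, to the pairs $(\wt V,\wt C)$ and $(\wt V^*,\wt B^*)$. For any $\eta>0$ this gives compact operators
\[
G=(0\oplus Z)+X:\cY\oplus\ell^2\to\wt\cH,\qquad
F=(0\oplus Z')+X':\wt\cH\to\cU\oplus\ell^2,
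\]
with $\norm Z,\norm{Z'}\le4r$ and $\norm X,\norm{X'}<\eta$, such that $\wt V+G\wt C$ and $\wt V+\wt BF$ are quasinilpotent. The involution $(x,y)\mapsto(x,x-y)$ of $\wt\cH\oplus\wt\cH$ is a similarity between
\begin{equation}\label{eq:separation}
\begin{pmatrix}\wt V&\wt BF\\-G\wt C&\wt V+\wt BF+G\wt C\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}\wt V+\wt BF&-\wt BF\\0&\wt V+G\wt C\end{pmatrix}.
\end{equation}
So both are Volterra operators.

Following Rota \cite{rota}, let $S$ be the positive square root of $\sum_{j\ge0}(2r)^{-2j}V^{*j}V^j$. It is invertible and $\norm{SVS^{-1}}\le2r$. The operator $\wt S:=S\oplus I$ does not depend on $\eta$. Hence, if $\eta$ is small enough,
\[
\norm{F\wt S^{-1}}\le5r,\qquad\norm{\wt SG}\le5r,\qquad
\norm{\wt S(\wt V+\wt BF+G\wt C)\wt S^{-1}}\le9r .
\]
Conjugate the first matrix in \eqref{eq:separation} by $I\oplus\wt S$, and regroup $\wt\cH\oplus\wt\cH=\cH\oplus\cE$, where $\cE:=\ell^2\oplus\wt\cH$. The result is a Volterra operator on $\cH\oplus\cE$ of the form
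\[
W=\begin{pmatrix}V&BY_1\\Y_2C&Y_3\end{pmatrix},
\]
where $Y_1:\cE\to\cU$, $Y_2:\cY\to\cE$ and $Y_3:\cE\to\cE$ are compact and have norm at most $14r$.

\emph{Step 2.} Since $CB$ is not compact, it is bounded below by some $\delta>0$ on a subspace of infinite dimension. Thus there are an isometry $J:\cE\oplus\cE\oplus\cdots\to\cU$ and an operator $J'$ with $\norm{J'}\le\delta^{-1}$ and $J'CBJ=I$. Let $J_n:\cE\to\cU$ be the restriction of $J$ to the $n$-th summand, and let $J_n':\cY\to\cE$ be the $n$-th component of $J'$. Then $J_n'CBJ_n=I$, and both $J_n$ and $J_n'$ tend weakly to zero. The operators
\[
Y^{(n)}:=Y_1J_n'+J_nY_2+J_nY_3J_n'
\]
are compact and have norm at most $cr$, where $c:=14(1+2\delta^{-1})$. Moreover,
\[
V+BY^{(n)}C=[I,BJ_n]\,W\col(I,J_n'C),
\]
while
\[
\col(I,J_n'C)\,[I,BJ_n]=I+D_n,\qquad
D_n:=\begin{pmatrix}0&BJ_n\\J_n'C&0\end{pmatrix}.
\]
Use the polar decomposition to write $W=W_1W_2$ with $W_1$ and $W_2$ compact. Then
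\[
r(V+BY^{(n)}C)=r(W_2W_1+W_2D_nW_1).
\]
The sequence $D_n$ is bounded and tends weakly to zero, so $\norm{W_2D_nW_1}\to0$. Since $r(W_2W_1)=r(W)=0$, upper semicontinuity yields $r(V+BY^{(n)}C)\to0$. Hence $Y=Y^{(n)}$ satisfies \eqref{eq:halving} for large $n$.
\end{proof}

\begin{theorem}\label{thm:empty}
If $A\in\Sinf$ and $A^{-1}$ is compact, then $A$ has a proper extension with compact resolvent and empty spectrum.
\end{theorem}

\begin{proof}
With the notation of \eqref{eq:KC}, the operator
\[
V:=\begin{pmatrix}K&C^*\\C&0\end{pmatrix}
\]
is a compact selfadjoint extension of $T$. Let $P$ be the orthogonal projection onto $\cN$, which is not compact. Since $I-zT$ is injective for all $z$, no eigenvector of $V$ with nonzero eigenvalue lies in $\ker P=\cH_0$. By theorem~\ref{thm:feedback} there is $Y$ such that $V+PYP$ is a Volterra operator. Both this operator and its adjoint extend $T$, so proposition~\ref{prop:dictionary}(iii) applies with $w=0$.
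\end{proof}

To obtain an arbitrary spectrum we prescribe an orthonormal family of eigenvectors and then remove all the spectrum on its orthogonal complement. Let $P(z)$ be the orthogonal projection onto $\ran(A-zI)^\perp$. Writing $\Phi(z):=I-zT:\cH_0\to\cH$, one has
\[
I-P(z)=\Phi(z)\bigl(\Phi(z)^*\Phi(z)\bigr)^{-1}\Phi(z)^* .
\]
Hence $P(z)$ is norm continuous in $z$. If $T$ is compact, so are all the differences $P(z)-P(w)$.

\begin{lemma}\label{lem:generic}
Let $A\in\Sinf$ have compact inverse, and let $z_1,z_2,\dots$ be complex numbers. There is an orthonormal sequence $u_j\in\ker(A^*-z_jI)$ such that, for each $z\in\C$, the projection $P(z)$ is bounded below on the closed span of the $u_j$.
\end{lemma}

\begin{proof}
We choose the vectors inductively, in such a way that every $P(z)$ is injective on $\cM_n:=\Span\{u_1,\dots,u_n\}$, starting from $\cM_0=\{0\}$. Given $\cM_n$, continuity provides $c_n\in(0,1]$ such that $\norm{P(z)u}\ge c_n\norm u$ for $u\in\cM_n$ and $\abs z\le n$.

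Let $\mathbb S$ be the unit sphere of the infinite-dimensional space $\ker(A^*-z_{n+1}I)\cap\cM_n^\perp$. On this space $I-P(z)$ coincides with the compact operator $D(z):=P(\cc{z_{n+1}})-P(z)$. Therefore the vectors $u\in\mathbb S$ with
\begin{equation}\label{eq:small}
\max_{\abs z\le n}\norm{(I-P(z))u}<2^{-n-2}\min\{c_0,\dots,c_n\}
\end{equation}
form a relatively open set, which contains a tail of every orthonormal sequence in $\mathbb S$.

Let $\mathbb S_k$ be the set of those $u\in\mathbb S$ for which $P(z)u=P(z)v$ with some $v\in\cM_n$ and some $\abs z\le k$. Here $\norm v$ is bounded by a constant depending only on $k$ and $\cM_n$, and $u=P(z)v+D(z)u$. It follows that $\mathbb S_k$ is relatively compact, hence nowhere dense in $\mathbb S$. By Baire's theorem some $u_{n+1}\in\mathbb S$ satisfies \eqref{eq:small} and belongs to no $\mathbb S_k$. Then every $P(z)$ is injective on $\cM_{n+1}$, which completes the induction.

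Now fix $z$ and $n\ge\abs z$. By \eqref{eq:small}, the norm of $I-P(z)$ on the closed span of $\{u_j\}_{j>n}$ is at most $c_n(\sum_{j\ge1}4^{-j-1})^{1/2}<c_n/3$. For $u''$ in this span and $u'\in\cM_n$ we have $\inner{u'}{P(z)u''}=-\inner{u'}{(I-P(z))u''}$. Thus
\begin{align*}
\norm{P(z)(u'+u'')}^2
&\ge c_n^2\norm{u'}^2+\tfrac89\norm{u''}^2-\tfrac23c_n\norm{u'}\norm{u''}\\
&\ge\tfrac23c_n^2\norm{u'}^2+\tfrac59\norm{u''}^2 .\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:any}
Let $A\in\Sinf$ have compact inverse. Every closed set $\Sigma\subset\C$ is the spectrum of a proper extension $L$ of $A$. If $\Sigma$ has no finite accumulation points, then $L$ can be chosen with compact resolvent.
\end{theorem}

\begin{proof}
If $\Sigma=\C$, take $L=A$. Otherwise fix $w\notin\Sigma$, and let $R$ be the resolvent at $w$ of the extension given by theorem~\ref{thm:empty}. It is compact, $R\supset(A-wI)^{-1}$ and $R^*\supset(A-\cc wI)^{-1}$. Put $P_1:=P(w)$ and $P_2:=P(\cc w)$. Every operator of the form $R+P_2YP_1$ satisfies the hypotheses of proposition~\ref{prop:dictionary}(iii).

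Choose a set $\mathbb J\subset\N$ with infinite complement and distinct points $z_j$, $j\in\mathbb J$, forming a dense subset of $\Sigma$. Set $z_j=0$ for $j\notin\mathbb J$, and take the vectors $u_j$ of lemma~\ref{lem:generic}. Let $\cM$ be the closed span of $\{u_j\}_{j\in\mathbb J}$, and define $\Lambda$ on $\cM$ by $\Lambda u_j=(z_j-w)^{-1}u_j$. Since $P_1$ is bounded below on $\cM$, the sum $\cM+\ran(A-wI)$ is closed and there is $\Gamma:\cH\to\cM$ with $\Gamma P_1=I$ on $\cM$. The range of $\Lambda-R|_\cM$ lies in $\ker(A^*-wI)=\ran P_2$. Hence
\[
V_0:=R+(\Lambda-R)\Gamma P_1
\]
has the form $R+P_2YP_1$, and $V_0|_\cM=\Lambda$.

Let $Q$ and $Q_1$ be the orthogonal projections onto $\cM^\perp$ and $(\cM+\ran(A-wI))^\perp$. We apply theorem~\ref{thm:feedback} in the space $\cM^\perp$ to
\[
V':=QV_0|_{\cM^\perp}=QR(I-\Gamma P_1)|_{\cM^\perp},\qquad
B':=QP_2,\qquad C':=Q_1|_{\cM^\perp}.
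\]
The operator $V'$ is compact. The projection $Q_1$ has infinite rank, because the vectors $u_j$ with $j\notin\mathbb J$ are linearly independent modulo $\cM+\ran(A-wI)$. Therefore $C'B'=Q_1P_2=Q_1+Q_1(P_2-P_1)$ is not compact.

To check \eqref{eq:hautus}, let $\lambda\ne0$ and $x\in\cM^\perp$. Suppose first that $V'x=\lambda x$ and $C'x=0$. Then $x=u+(A-wI)\varphi$ with $u\in\cM$ and $\varphi\in\dom(A)$. Both $(V_0-\lambda I)x$ and $(V_0-\lambda I)u$ belong to $\cM$, and hence so does their difference
\[
\varphi-\lambda(A-wI)\varphi=-\lambda\bigl(A-(w+\lambda^{-1})I\bigr)\varphi .
\]
This vector vanishes by lemma~\ref{lem:generic}. So $\varphi=0$ and $x\in\cM\cap\cM^\perp=\{0\}$. Suppose next that $V'^*x=\lambda x$ and $B'^*x=P_2x=0$. Then $x=(A-\cc wI)\varphi$ for some $\varphi$, and $\lambda x=V_0^*x=\varphi$. Since $A$ has no eigenvalues, $x=0$.

We obtain a compact $Y$ such that $V'+B'YC'$ is quasinilpotent. As $Q_1=Q_1P_1$, the operator $V:=V_0+P_2YQ_1$ is the resolvent at $w$ of a proper extension $L$. With respect to $\cM\oplus\cM^\perp$ it is triangular, with diagonal entries $\Lambda$ and $V'+B'YC'$. Hence $V$ and $\Lambda$ have the same nonzero spectrum, which means that $\Sp(L)=\Sigma$. If $\Sigma$ has no finite accumulation points, then $\Lambda$ is compact, and so is $V$.
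\end{proof}

\begin{corollary}\label{cor:laplace}
Let $\Omega\subset\R^d$, $d\ge2$, be a nonempty bounded open set, and let $q\in L^\infty(\Omega)$ be real. In $L^2(\Omega)$ consider $A=-\Delta+q$ with $\dom(A)=H^2_0(\Omega)$. Then every closed subset of $\C$ is the spectrum of a proper extension of $A$. Moreover, there is a proper extension whose inverse is a Volterra operator.
\end{corollary}

\begin{proof}
On $H_0^2(\Omega)$ the graph norm of $A$ is equivalent to the $H^2$ norm. So $A$ is closed and symmetric, and its domain is compactly embedded in $L^2(\Omega)$. An eigenfunction of $A$, extended by zero, would be a compactly supported $u\in H^2(\R^d)$ with $\abs{\Delta u}\le c\abs u$. Such a function vanishes by unique continuation (for $q=0$ it suffices to take the Fourier transform). Together with the compact embedding, this shows that $A$ is regular and $A^{-1}$ is compact.

For $q=0$ the space $\ker A^*$ contains all harmonic polynomials, so the deficiency indices are infinite. They are unchanged by the bounded perturbation $q$. Now apply theorems~\ref{thm:empty} and~\ref{thm:any}.
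\end{proof}

\begin{remark}
The same conclusion holds for the minimal operator of $p(-i\nabla)$, where $p$ is a nonconstant real elliptic polynomial in $d\ge2$ variables. Eigenvalues are excluded by the Fourier transform, and $\ker A^*$ contains the infinitely many exponentials $e^{i\zeta\cdot x}$ with $\zeta\in\C^d$, $p(\zeta)=0$.
\end{remark}

\section{\texorpdfstring{On $n$-entire operators with infinite deficiency indices}{On n-entire operators with infinite deficiency indices}}
\label{sec:entire}

By theorem~\ref{thm:empty} and proposition~\ref{prop:dictionary}(i), the operators in $\Sinf$ with compact inverse are $1$-entire. Without compactness there is also essential spectrum to be removed, and this needs a different construction.

\subsection{On operators entire in the generalized sense}

By a \emph{pencil} we mean an operator function $\Phi(z)=\Phi_0+z\Phi_1$. A pencil $\mu(z)=\mu_0+z\mu_1$ is a \emph{completion} of $\Phi$ if the row $[\Phi(z),\mu(z)]$ is invertible for all $z$. It is a \emph{Fredholm completion} if this row is Fredholm of index zero for all $z$. We call $\mu$ \emph{degenerate} if $\mu_1g_k\to0$ for some orthonormal sequence $g_k$. In that case one can pass to a subsequence with $\sum\norm{\mu_1g_k}<\infty$, and hence some compact perturbation of $\mu_1$ vanishes on a subspace of infinite dimension.

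Let $\Phi$ be a pencil of operators into $\cH$ that is bounded below at every point. There are a Hilbert space $\cE$ and entire functions $b(z):\cH\to\cE$ and $a(z):\cE\to\cH$ such that
\begin{equation}\label{eq:ab}
\ker b(z)=\ran\Phi(z),\qquad b(z)a(z)=I .
\end{equation}
To see this, take an entire left inverse $\Psi$ of $\Phi$ (theorem~\ref{thm:allan}). Then $\pi:=I-\Phi\Psi$ is an entire idempotent with kernel $\ran\Phi$. The solution of $M'=(\pi'\pi-\pi\pi')M$, $M(0)=I$, is entire and invertible, and $\pi(z)M(z)=M(z)\pi(0)$ \cite[sections II.4.2 and VII.1.3]{kato}. It remains to set $\cE:=\ran\pi(0)$, $b:=\pi(0)M^{-1}$ and $a:=M|_\cE$. Note that a row $[\Phi(z),X]$ is invertible if and only if $b(z)X$ is invertible.

Thus $a(z)$ is a ``gauge of infinite degree'', and our task is to reduce its degree to one. Write $a(z)=\sum_{k\ge0}a_kz^k$ and put
\[
t_k:=\frac1k+2\sup_{j\ge k}\norm{a_j}^{1/j}\quad(k\ge1),\qquad
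w_0:=1,\qquad w_k:=t_1\cdots t_k .
\]
The numbers $t_k$ decrease to zero, and $\norm{a_k}\le2^{-k}w_k$ for $k\ge1$. Let $\{e_k\}_{k\ge0}$ be the standard basis of $\ell^2$, let $p_0$ be the orthogonal projection onto $\C e_0$, and let $p_1:=I-p_0$. The weighted shift $We_{k-1}:=t_ke_k$ is quasinilpotent, and
\begin{equation}\label{eq:shift}
(I-zW)^{-1}e_0=\sum_{k\ge0}w_kz^ke_k,\qquad
\inner{e_0}{(I-zW^*)^{-1}e_k}=w_kz^k .
\end{equation}
Define two operators from $\cE\otimes\ell^2$ to $\cH\otimes\ell^2$ by the norm convergent series
\[
R:=\sum_{k\ge0}\frac{a_k}{w_k}\otimes\inner{e_k}{\cdot}e_0,\qquad
S:=\sum_{k\ge0}\frac{a_k}{w_k}\otimes\inner{e_0}{\cdot}e_k .
\]
From now on identity factors in tensor products are omitted, so that $R=p_0R$ and $S=Sp_0$.

\begin{lemma}\label{lem:linearization}
For every $z\in\C$, the operators
\[
F_1(z):=b(z)R+p_1(I-zW),\qquad F_2(z):=b(z)S+(I-zW^*)p_1
\]
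are invertible on $\cE\otimes\ell^2$.
\end{lemma}

\begin{proof}
With respect to $I=p_0+p_1$, both $F_1(z)(I-zW)^{-1}$ and $(I-zW^*)^{-1}F_2(z)$ are triangular. By \eqref{eq:shift} and \eqref{eq:ab}, their diagonal entries are $b(z)a(z)=I$ and $I$.
\end{proof}

Each $F_j$ has one term that contains $b(z)$ and one that does not. With infinitely many copies available, the two operators can be multiplied in such a way that only the mixed products survive.

\begin{lemma}\label{lem:ampliation}
Let $\Phi$ be a pencil that is bounded below at every point, with $\Phi(0)$ not surjective. Then the orthogonal sum of countably infinitely many copies of $\Phi$ has a degenerate completion.
\end{lemma}

\begin{proof}
Realize this sum as $\Phi(z)\otimes I$, with values in $\cH\otimes\ell^2\otimes\ell^2$, and let the operators defined above act as the identity on the last factor. On $\ell^2\otimes\ell^2$ both $p_0$ and $p_1$ have infinite rank. So there is a unitary $U$ on this space with $Up_0=p_1U$ and $Up_1=p_0U$. In particular $p_0Up_0=p_1Up_1=0$. Since $b(z)$ commutes with operators acting on $\ell^2\otimes\ell^2$,
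\[
F_2(z)UF_1(z)=b(z)\mu(z),\qquad\text{where}\quad
\mu(z):=SU(I-zW)+(I-zW^*)UR .
\]
The left-hand side is invertible, so the pencil $\mu$ is a completion. Its leading coefficient is $\mu_1=-SUW-W^*UR$. For a unit vector $g\in\cE$,
\[
\norm{\mu_1(g\otimes e_k\otimes e_0)}\le\norm St_{k+1}+\norm W\norm{a_k}/w_k\to0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:extension}
Let $\cH_0\subset\cH$ be a subspace of infinite dimension and infinite codimension. Let $T:\cH_0\to\cH$ be such that $I-zT$ is bounded below on $\cH_0$ for each $z\in\C$. Then $T$ extends to a quasinilpotent operator on $\cH$.
\end{proposition}

\begin{proof}
Let $\Phi_0$ be an isometry of $\cH$ onto $\cH_0$ and put $\Phi_1:=-T\Phi_0$. We regard $\Phi(z)=\Phi_0+z\Phi_1$ as a pencil of operators on $\cH$. We first show that it has a degenerate Fredholm completion.

Let $\cA$ be the unital $C^*$-algebra generated by $\Phi_0$ and $\Phi_1$. Let $\rho$ be a unital representation of $\cA$ on a separable space whose kernel consists exactly of the compact operators in $\cA$. The pencil $\rho(\Phi(z))$ is bounded below at every point, because $\Phi(z)^*\Phi(z)$ is invertible in $\cA$. The isometry $\rho(\Phi_0)$ is not surjective, because $I-\Phi_0\Phi_0^*$ is not compact. Let $\Xi(z)$ be the orthogonal sum of infinitely many copies of $\rho(\Phi(z))$. By lemma~\ref{lem:ampliation}, followed by a compact perturbation, $\Xi$ has a Fredholm completion $\nu(z)=\nu_0+z\nu_1$, defined on a space $\cG'\oplus\cG''$, such that $\dim\cG'=\infty$ and $\nu_1$ vanishes on $\cG'$.

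Let now $\cE$, $R$, $W$ and $F_1$ be the objects associated with $\Phi$. We regard $R$ as a map into $\cH\cong\cH\otimes e_0$, and identify $\cG'$ with $\cE\otimes p_1\ell^2$. Since $F_1(z)$ is invertible, so is the map
\begin{equation}\label{eq:first-factor}
\cH\oplus(\cE\otimes\ell^2)\to\cH\oplus\cG',\qquad
(h,x)\mapsto\bigl(\Phi(z)h+Rx,\ p_1(I-zW)x\bigr).
\end{equation}
On $\cG:=(\cE\otimes\ell^2)\oplus\cG''$ define the pencil
\[
\wt\nu(z)(x,g):=\bigl(Rx,\ \nu_0p_1(I-zW)x+\nu(z)g\bigr).
\]
Up to the order of the summands, the row $[\Phi(z)\oplus\Xi(z),\wt\nu(z)]$ is obtained by applying first \eqref{eq:first-factor}, extended by the identity on the other summands, and then $I_\cH\oplus[\Xi(z),\nu(z)]$. So $\wt\nu$ is a Fredholm completion of $\Phi\oplus\Xi$. It is degenerate because $We_k\to0$. By theorem~\ref{thm:voiculescu}, applied to the infinite multiple of $\rho$, there is a unitary $\Upsilon$ such that $\Upsilon\Phi(z)\Upsilon^*-(\Phi(z)\oplus\Xi(z))$ is compact for all $z$. Therefore $\mu:=\Upsilon^*\wt\nu$ is a degenerate Fredholm completion of $\Phi$.

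The component of $\mu_0$ in $\cH_0^\perp$ is Fredholm of index zero. After a finite rank change of $\mu_0$ and a compact change of $\mu_1$, we may thus assume that $\Theta:=[\Phi_0,\mu_0]$ is invertible and that $\mu_1$ vanishes on a subspace $\cR\subset\cG$ of infinite dimension. Then $V:=-\Theta^{-1}[\Phi_1,\mu_1]$ is a Riesz operator on $\cH\oplus\cG$, since
\[
I-zV=\Theta^{-1}[\Phi(z),\mu(z)] .
\]
It vanishes on $\cR$. As $\Phi(z)$ is injective, $V$ satisfies \eqref{eq:obs} with $C$ the orthogonal projection onto $\cG$. Lemma~\ref{lem:removal} gives a quasinilpotent $V'$ that coincides with $V$ on $\cH\oplus\{0\}$. For $h\in\cH$,
\[
\Theta V'\Theta^{-1}\Phi_0h=\Theta V(h,0)=-\Phi_1h=T\Phi_0h ,
\]
so $\Theta V'\Theta^{-1}$ is the required extension.
\end{proof}

\begin{theorem}\label{thm:one-entire}
Every operator in $\Sinf$ is $1$-entire.
\end{theorem}

\begin{proof}
Apply proposition~\ref{prop:extension} to $T=A^{-1}$, and then proposition~\ref{prop:dictionary}(i).
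\end{proof}

\begin{remark}
If $V$ is a quasinilpotent extension of $A^{-1}$, then $A^*V^*=I$. Hence, for every $A\in\Sinf$, the operator $A^*$ has a closed restriction with empty spectrum, namely $(V^*)^{-1}$. This restriction need not extend $A$.
\end{remark}

\subsection{On operators entire in Krein's sense}

In view of proposition~\ref{prop:dictionary}(ii), we must now make $K+XC$ quasinilpotent. Proposition~\ref{prop:extension} does not apply directly, because the range of $C$ need not be closed. Here the selfadjointness of $K$ becomes important.

We say that a pair $(V,C)$ is \emph{observable at} $\lambda$ if $\col(V-\lambda I,C)$ is bounded below. This property is stable under small perturbations, passes to invariant subspaces of $V$, and is unaffected when $V$ is replaced by $V+XC$. At an isolated point of $\Sp(V)$ it depends only on the restriction of the pair to the corresponding spectral subspace.

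\begin{lemma}\label{lem:local}
Let $(V,C)$ be observable at every point of $\C$, and let $\eta>0$. Every operator sufficiently close to $V$ has the form $S^{-1}(V+XC)S$ with $\norm{S-I}<\eta$ and $\norm X<\eta$.
\end{lemma}

\begin{proof}
By theorem~\ref{thm:allan} there are entire functions with $\alpha(\lambda)(V-\lambda I)+\beta(\lambda)C=I$. Their Taylor coefficients satisfy $\alpha_jV-\alpha_{j-1}+\beta_jC=\delta_{j0}I$, where $\alpha_{-1}=0$. Multiplying by $V^j$ on the right and summing, we get $\sum_j\beta_jCV^j=I$. Some partial sum is invertible, so there is a finite identity $\sum_jB_jCV^j=I$ (cf.\ \cite{takahashi}). Thus any operator $E$ can be written as
\[
E=\Bigl(\sum_jV^jEB_j\Bigr)C+\sum_j\bigl(EB_jCV^j-V^jEB_jC\bigr).
\]
A commutator with $V^j$ is also a commutator with $V$. Hence the map $(S',X)\mapsto VS'-S'V+XC$ is surjective. This map is the derivative of $(S,X)\mapsto S^{-1}(V+XC)S$ at $(I,0)$, and theorem~\ref{thm:graves} applies.
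\end{proof}

The next lemma plays the role that Heymann's lemma \cite{heymann} has for matrices.

\begin{lemma}\label{lem:heymann}
Let $K$ be selfadjoint on $\cK$, and let $C:\cK\to\cY$ be such that $(K,C)$ is observable at every $\lambda\ne0$. Let $D:\cK\to\cR$, where $\dim\cR=\infty$. Then there are $X:\cY\to\cK$ and $Y:\cY\to\cR$, of arbitrarily small norm, such that $(K+XC,D+YC)$ is observable at every $\lambda\ne0$.
\end{lemma}

\begin{proof}
Let $\cM_0:=\{0\}$ and, for $k\ge1$, let $\cM_k$ be the spectral subspace of $K$ for the set $\abs\lambda>1/k$. Starting from $X_0=0$ and $Y_0=0$, we construct $X_k:\cY\to\cM_k$ and $Y_k:\cY\to\cR$ so that $V_k:=K+X_kC$ and $D_k:=D+Y_kC$ have the following property:
\begin{itemize}
\item[$(*)$] the restriction of $V_k$ to its invariant subspace $\cM_k$ is invertible and has finite spectrum, and the restriction of $(V_k,D_k)$ to $\cM_k$ is observable at every point.
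\end{itemize}
At each step, the increments of $X_k$ and $Y_k$ will be as small as we wish.

This will prove the lemma. Indeed, $V_k$ induces on $\cK/\cM_k$ an operator of norm at most $1/k$. By $(*)$, the pair $(V_k,D_k)$ is therefore observable for $\abs\lambda>1/k$. By continuity, $\col(V_k-\lambda I,D_k)$ has a lower bound that is uniform for $\abs\lambda\ge2/k$. If the later increments are small enough, then $X_k$ and $Y_k$ converge to operators of small norm, and half of each of these lower bounds survives in the limit.

Assume $(*)$ for some $k$. In the rest of the proof all operators are restricted to $\cM_{k+1}$. The operator $V_k$ is triangular, with diagonal entries $V_k|_{\cM_k}$ and $K|_{\cM_{k+1}\ominus\cM_k}$. It is thus invertible, and $(V_k,C)$ is observable at every point. Replace the second diagonal entry by a nearby selfadjoint operator with finite spectrum $\{\lambda_1,\dots,\lambda_p\}$ disjoint from $\{0\}\cup\Sp(V_k|_{\cM_k})$. By lemma~\ref{lem:local}, the resulting operator equals $S^{-1}VS$, where $V=V_k+XC$, the operator $X:\cY\to\cM_{k+1}$ is small, and $S$ is close to $I$. The decomposition into spectral subspaces of $V$ then has the form
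\[
\cM_{k+1}=S\cM_k\dotplus\cE_1\dotplus\dots\dotplus\cE_p,\qquad V|_{\cE_j}=\lambda_jI .
\]
The restriction of $(V,D_k)$ to $S\cM_k$ is similar to the restriction of $(V_k,D_kS)$ to $\cM_k$. If $S$ is close enough to $I$, it follows that $(V,D_k)$ is observable everywhere, except possibly at $\lambda_1,\dots,\lambda_p$.

We now repair these points one by one. Since $(V,C)$ is observable at $\lambda_1$, there is $\Gamma:\cY\to\cE_1$ with $\Gamma C=I$ on $\cE_1$. We claim that there are arbitrarily small operators $N:\cE_1\to\cE_1$ and $D':\cE_1\to\cR$ such that $N^2=0$ and $\col(N,D_k+D')$ is bounded below on $\cE_1$. If $\dim\cE_1<\infty$, take $N=0$ and make $D_k+D'$ injective on $\cE_1$. Otherwise, take $D'$ equal to zero or to a small multiple of an isometry, so that $D_k+D'$ is not compact on $\cE_1$. This operator is then bounded below on a subspace $\cF\subset\cE_1$ of infinite dimension. Let $N$ vanish on $\cF$ and be a small positive multiple of an isometry from $\cE_1\ominus\cF$ into $\cF$. This proves the claim.

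The operator $V+N\Gamma C$ equals $\lambda_1I+N$ on $\cE_1$, and induces the same operator as $V$ on $\cM_{k+1}/\cE_1$. So its spectrum is that of $V$, its spectral subspace at $\lambda_1$ is $\cE_1$, and its spectral subspaces at $\lambda_2,\dots,\lambda_p$ are still eigenspaces. The pair $(V+N\Gamma C,D_k+D'\Gamma C)$ is observable at $\lambda_1$. For small $N$ and $D'$, observability is preserved at the finitely many points of the spectrum where it already held. Treating $\lambda_2,\dots,\lambda_p$ in the same way, we arrive at $(*)$ for $k+1$.
\end{proof}

\begin{theorem}\label{thm:zero-entire}
If $A\in\Sinf$ and $A^{-1}$ is not compact, then $A$ is $0$-entire.
\end{theorem}

\begin{proof}
We use the notation of \eqref{eq:KC}. The pair $(K,C)$ is observable at every $\lambda\ne0$. If $C$ were compact, the selfadjoint operator $K$ would have no nonzero essential spectrum, and $T$ would be compact. So $C$ is not compact. Hence $\ran C^*$ contains a subspace $\cR$ of infinite dimension, which we may take of infinite codimension in $\cH_0$. The orthogonal projection $\Pi$ of $\cH_0$ onto $\cR$ then has the form $\Pi=\Gamma C$, by the closed graph theorem.

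Put $\cK:=\cH_0\ominus\cR$, $K':=(I-\Pi)K|_\cK$ and $D:=\Pi K|_\cK$. On $\cK$ one has $T-\lambda I=\col(K'-\lambda I,D,C)$. Thus lemma~\ref{lem:heymann} applies to the pair $(K',\col(D,C|_\cK))$ and the operator $D$. It provides $X_1$, $X_2$, $Y_1$ and $Y_2$, with $\norm{Y_1}<1$, such that
\[
\col\bigl(K'+X_1D+X_2C-\lambda I,\ (I+Y_1)D+Y_2C\bigr)
\]
is bounded below on $\cK$ for each $\lambda\ne0$. Set $Y_3:=(I+Y_1)^{-1}Y_2$ and $X_3:=X_2-X_1Y_3$. Invertible row operations turn this column into
\[
\col(K'+X_3C-\lambda I,\ D+Y_3C)=(K+X_4C-\lambda I)|_\cK,
\]
where $X_4:=\col(X_3,Y_3):\cN\to\cK\oplus\cR=\cH_0$. By proposition~\ref{prop:extension}, applied to $\cK\subset\cH_0$, there is a quasinilpotent $V$ on $\cH_0$ that coincides with $K+X_4C$ on $\cK$. The difference $E:=V-K-X_4C$ satisfies $E=E\Pi=E\Gamma C$. Therefore $V=K+(X_4+E\Gamma)C$, and proposition~\ref{prop:dictionary}(ii) completes the proof.
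\end{proof}

\begin{remark}
The hypothesis of theorem~\ref{thm:zero-entire} is a spectral one. The operator $A^{-1}$ is compact if and only if some selfadjoint extension of $A$ in $\cH$ has compact resolvent \cite[theorem 1.1]{wang}. Thus an operator in $\Sinf$ is entire whenever none of its selfadjoint extensions has purely discrete spectrum.
\end{remark}

The first of the following examples shows that theorem~\ref{thm:one-entire} cannot be improved to $n=0$. The second shows that theorem~\ref{thm:empty} fails without compactness.

\begin{example}\label{ex:laplace}
Let $A$ be the minimal Laplacian on a bounded domain $\Omega\subset\R^d$, $d\ge2$, with smooth boundary. We show that $A$ is not $0$-entire.

Let $T_D\supset T$ be the inverse of the Dirichlet Laplacian, and let $P$ be the orthogonal projection onto the space $\cN$ of harmonic functions. We need the following estimate of singular values (cf.\ \cite{grubb}):
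\begin{equation}\label{eq:singular}
s_k(T_DP)=O(k^{-2/(d-1)}).
\end{equation}
To prove it, let $u=T_Dh$ with $h\in\cN$. For $g\in L^2(\Omega)$, solve $\Delta^2v=g$ with $v\in H^4(\Omega)\cap H_0^2(\Omega)$. Since $\int_\Omega h\Delta v=0$, Green's formula gives $\int_\Omega ug=-\int_{\partial\Omega}\Delta v\,\partial_nu$. Hence $\norm u\le c\norm{\partial_nu}_{H^{-3/2}(\partial\Omega)}$. The map $h\mapsto\partial_nu$ is bounded into $H^{1/2}(\partial\Omega)$, and the embedding of this space into $H^{-3/2}(\partial\Omega)$ has singular values $O(k^{-2/(d-1)})$. This gives \eqref{eq:singular}.

Suppose that $K+XC$ is quasinilpotent. Then $V:=(K+XC)\oplus0$ is a Volterra operator on $\cH$. Since $C=PT_D|_{\cH_0}$, the singular values of $V-T_D$, and hence those of $\operatorname{Im}V$, obey the bound in \eqref{eq:singular}. On the other hand, $T_D\ge0$ and $s_k(T_D)\sim c'k^{-2/d}$ with $c'>0$, by Weyl's law.

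Let $d\ge3$ and take $p$ with $(d-1)/2<p<d/2$. By Matsaev's theorem \cite[chapter III]{gk-volterra}, a Volterra operator whose imaginary part is in the Schatten class $\mathfrak S_p$, $1<p<\infty$, is itself in $\mathfrak S_p$. This gives $T_D\in\mathfrak S_p$, which is false.

Let $d=2$, so that $V-T_D$ is of trace class. Denote by $n_\pm(t)$ the number of eigenvalues of $\pm\operatorname{Re}V$ exceeding $1/t$. For a Volterra operator with trace class imaginary part, a theorem of Krein \cite[chapter IV]{gk} states that $n_+(t)/t$ and $n_-(t)/t$ have the same limit as $t\to\infty$. But comparison with $T_D$ shows that these limits are $c'$ and $0$.

In both cases we have a contradiction. By proposition~\ref{prop:dictionary}(ii), $A$ is not $0$-entire.
\end{example}

\begin{example}\label{ex:sum}
Let $A_0$ be a densely defined, regular, closed symmetric operator with deficiency indices $(1,1)$. By theorem~\ref{thm:zero-entire}, the operator $A=A_0\oplus A_0\oplus\cdots$ is entire, even if $A_0$ is not $n$-entire for any $n$.

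Take in particular $A_0=-d^2/dx^2$ on $[0,1]$, with the conditions $u'(0)=u(1)=u'(1)=0$. This operator is regular but not entire \cite[section 3]{st-n}. We claim that every proper extension $L$ of $A$ has nonempty spectrum.

The domain of $A^*$ consists of the $\ell^2$-valued $H^2$ functions with $u'(0)=0$. The map $u\mapsto(u(1),u'(1))$ sends it onto $\ell^2\oplus\ell^2$ and has kernel $\dom(A)$. The image $\Theta$ of $\dom(L)$ is closed. If $z\notin\Sp(L)$, then $\dom(A^*)=\dom(L)\dotplus\ker(A^*-zI)$, whence
\[
\ell^2\oplus\ell^2=\Theta\dotplus
\bigl\{(g\cos\sqrt z,\,-g\sqrt z\sin\sqrt z):g\in\ell^2\bigr\}.
\]
Suppose that this holds for all $z$. Taking $z=\pi^2/4$, we see that $\Theta$ is the graph of a bounded operator $\theta$ on $\ell^2$. Then $\theta+\sqrt z\tan\sqrt z$ is invertible whenever $\cos\sqrt z\ne0$. The function $\sqrt z\tan\sqrt z$ takes every value $c\in\C$, because $\sqrt z\sin\sqrt z-c\cos\sqrt z$ is entire of order $1/2$ and so has zeros. Hence $\theta$ has empty spectrum, which is impossible.
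\end{example}

\section{Concluding remarks}
\label{sec:final}

For deficiency indices $(1,1)$, being $n$-entire is a fine property of the spectra of the selfadjoint extensions. For infinite deficiency indices, regularity alone implies this property for every $n\ge1$. The only distinction left is between $n=0$ and $n=1$, and it can occur only among operators with compact inverse. We have not characterized the $0$-entire operators within that subclass. Proposition~\ref{prop:dictionary}(ii) and example~\ref{ex:laplace} suggest that the answer involves the relative size of the singular values of $K$ and $C$.

The boundary conditions in corollary~\ref{cor:laplace} come from a limiting process. There is no reason for them to be local, and the proof gives no bound on the singular values of the resolvent. It would be interesting to know whether the inverse of a realization of the Laplacian with empty spectrum can belong to a Schatten class, and how much Sobolev regularity its domain can have.

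\end{document}
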